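\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CAT}{\operatorname{CAT}}

\begin{document}

\title{The growth of infinite mutation classes of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Mutation of quivers was introduced by Fomin and Zelevinsky \cite{fz} as part of the definition of a cluster algebra. Our quivers are finite and have neither loops nor oriented cycles of length two. The quivers obtained from $Q$ by repeated mutation form its mutation class. Buan and Reiten \cite{br} proved that a connected acyclic quiver has a finite mutation class exactly when it is Dynkin, extended Dynkin or has at most two vertices. One implication is also due to Seven \cite{sev}. Later, Felikson, Shapiro and Tumarkin \cite{fst} classified all finite mutation classes, and Warkentin \cite{war} showed that every infinite class of connected quivers contains an infinite tree of quivers called forks.

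The purpose of this paper is to measure the size of the infinite classes. Let $n$ be the number of vertices of $Q$, and let $N_Q(R)$ be the number of isomorphism classes of quivers with at most $R$ arrows in its mutation class. The theorems of \cite{br,fst} say when $N_Q$ is bounded. We show that for any connected quiver, acyclic or not, $N_Q(R)$ is either bounded or at least a constant times $(\log R)^{2n-4}$, and that this exponent is optimal for every $n\geq 3$. For acyclic quivers there is a second gap, again governed by the extended Dynkin diagrams. If $Q$ properly contains one of them as a full subquiver, then $N_Q(R)$ grows at least linearly. Otherwise it is bounded by a power of $\log R$.

In the last case we show that an infinite class has growth of order exactly $(\log R)^{2n-4}$, provided that any two disjoint multiple edges of $Q$ are joined by an arrow. This is automatic for $n\leq 4$. We expect the proviso to be unnecessary, but we have not been able to remove it. Nor do we determine the order of growth when it is at least linear.

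For $n=3$ mutation is governed by an equation of Markov type \cite{bbh}, and the order $(\log R)^2$ is familiar from Zagier's count of Markov triples \cite{zag}. We know of no earlier result of this kind for larger $n$. Our proofs use the description of $c$-vectors by Speyer and Thomas \cite{st}, the relation between exceptional modules and simple curves conjectured by Lee and Lee \cite{ll} and established for quivers with only multiple edges by Felikson and Tumarkin \cite{ft}, and Mirzakhani's count of simple curves \cite{mir}.

One of our estimates also gives an algorithm which decides whether a quiver is mutation equivalent to an acyclic one. Such algorithms were known for three vertices \cite{abbs,bbh}, and were recently found for four vertices by Armstrong-Williams, Hirst, Jackson and Lee \cite{ahjl}, where the general problem is recorded as open.

\section{Background}

In this section we recall what we need on hereditary algebras, Coxeter groups, forks and curves. For functions of a large variable we write $f\lesssim g$ or $f=O(g)$ if $f\leq Cg$ for a constant $C$ depending only on the quiver.

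Let $K$ be an algebraically closed field, and let $Q$ be an acyclic quiver with vertices $1,\dots,n$, numbered so that all arrows $i\to j$ have $i<j$. Let $a_{ij}$ be the number of such arrows, and put $H=KQ$. The dimension vector $[X]$ of a module lies in $\Z^n$, which has the standard basis $\alpha_1,\dots,\alpha_n$. We write $|v|$ for the sum of the absolute values of the coordinates of $v$. The Euler form is given by $\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-a_{ij}$, and we put $(v,v')=\langle v,v'\rangle+\langle v',v\rangle$.

If $(\beta,\beta)=2$, let $s_\beta(v)=v-(v,\beta)\beta$. The set $S$ of reflections $s_i=s_{\alpha_i}$ generates the Weyl group $W$. This is a Coxeter group, in which $s_is_j$ has order $2$, $3$ or $\infty$ according as $i$ and $j$ are joined by no arrow, one arrow or several. In the last case we speak of a \emph{multiple edge}. We denote the length function by $\ell$, and the subgroup generated by $J\subseteq S$ by $W_J$. The conjugates of the $W_J$ are the \emph{parabolic} subgroups. The \emph{real roots} are the vectors $w\alpha_i$ with $w\in W$. Each is positive or negative, and the positive ones are dimension vectors of indecomposable modules \cite{kac}.

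The Coxeter transformation $c=s_1\cdots s_n$ preserves the Euler form. Its matrix is $-E^{-1}E^t$, where $E$ is the matrix of that form. For $X$ indecomposable, $c[X]$ is negative if $X$ is projective and equals $[\tau X]$ otherwise. The element $c$ is not a product of fewer than $n$ reflections. By a \emph{factorization} we mean an $n$-tuple of reflections in $W$ with product $c$.

An indecomposable module $X$ is \emph{exceptional} if $\Ext^1(X,X)=0$. A sequence of such modules is exceptional if $\Hom(X_j,X_i)=0=\Ext^1(X_j,X_i)$ for $j>i$, and it is complete if it has $n$ terms. The following is from \cite{cb,is}.

\begin{thm}\label{exc}
Every exceptional sequence is an initial segment of a complete one. The map $(X_i)\mapsto(s_{[X_i]})$ is a bijection from the complete exceptional sequences to the factorizations. In particular, the roots of a factorization form a basis of $\Z^n$ in which the Euler form is unitriangular.
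\end{thm}

Let $\C_H$ be the cluster category \cite{bmrrt}. Its indecomposable objects are the indecomposable modules and the shifts $P[1]$ of the indecomposable projectives, and we put $[P[1]]=-[P]$. Every tilting object of $\C_H$ is reached from $H$ by mutations, and the quivers of the tilting objects form the mutation class of $Q$ \cite{bmr}. A cluster-tilted algebra is determined by its quiver \cite{birs}, so $N_Q$ also counts cluster-tilted algebras.

For a tilting object $T=T_1\amalg\dots\amalg T_n$, define $\B(T)=\{\beta_1,\dots,\beta_n\}$ by $\langle[T_i],\beta_j\rangle=-\delta_{ij}$. These are the $c$-vectors of $T$, and we have the following \cite{st}, see also \cite{nz}.

\begin{thm}\label{cvec}
\begin{itemize}
\item[(a)] A set of $n$ real roots is of the form $\B(T)$ if and only if $(\beta,\beta')\leq0$ for any two distinct members of the same sign, and the set can be ordered, with the positive roots first, so that its reflections form a factorization.
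\item[(b)] The quiver of $T$ has the skew-symmetric matrix $b_{ij}=\langle\beta_j,\beta_i\rangle-\langle\beta_i,\beta_j\rangle$. In particular $|b_{ij}|=|(\beta_i,\beta_j)|$ for $i\neq j$.
\end{itemize}
\end{thm}

For wild quivers we need the spectral properties of $c$ from \cite{rin,pt,tak}, see also \cite{ker}.

\begin{thm}\label{spec}
Let $Q$ be connected and wild, and let $\rho$ be the spectral radius of $c$. Then $\rho>1$, and $\rho^{\pm1}$ are simple eigenvalues with positive eigenvectors $v^{\pm}$. Write the corresponding spectral projections as $v\mapsto f_\pm(v)v^\pm$, and let $X$ be indecomposable. Then $f_+([X])$ is negative if $X$ is preprojective and positive otherwise, and $f_-([X])$ is negative if $X$ is preinjective and positive otherwise.
\end{thm}

In the next statement, (a) is \cite[Theorem 1.4]{bdsw}, (b) follows from the main theorem of \cite{dyer}, (c) is due to Tits and (d) to Moussong. For the last two see \cite{dav}.

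\begin{thm}\label{cox}
\begin{itemize}
\item[(a)] If $u=r_1\cdots r_k$ is a shortest expression of $u$ as a product of reflections, then any parabolic subgroup containing $u$ contains all the $r_i$.
\item[(b)] Every $u\in W$ has such a shortest expression with all $\ell(r_i)\leq2\ell(u)$.
\item[(c)] An element of finite order lies in a finite parabolic subgroup.
\item[(d)] Assume that no $W_J$ is irreducible affine of rank at least three, or of the form $W_{J'}\times W_{J''}$ with both factors infinite. Then the Davis complex has a $\CAT(-1)$ metric on which $W$ acts properly and cocompactly by isometries.
\end{itemize}
\end{thm}

A \emph{fork} is a non-acyclic quiver with at least two arrows between any two vertices, and with a vertex $r$, the \emph{point of return}, satisfying two conditions. Deleting $r$ leaves an acyclic quiver, and for every path $i\to r\to j$ we have $b_{ji}>b_{ir}$ and $b_{ji}>b_{rj}$. A sequence of mutations is \emph{reduced} if no vertex occurs twice in succession. We use the following \cite[Lemmas 2.5 and 2.8, Theorem 3.2]{war}.

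\begin{thm}\label{forks}
\begin{itemize}
\item[(a)] Let $F$ be a fork and $k\neq r$. Then $\mu_kF$ is a fork with point of return $k$. The same holds if $F$ is acyclic with at least two arrows between any two vertices, and $k$ is neither a sink nor a source.
\item[(b)] Different reduced sequences not starting with $r$ take a fork to different labelled quivers.
\item[(c)] The mutation class of a connected quiver is infinite if and only if it contains a fork.
\end{itemize}
\end{thm}

Finally, let $D$ be a closed disc with $n$ punctures and a base point $*$ on $\partial D$. Fix disjoint arcs $\gamma_1,\dots,\gamma_n$ from the punctures to $\partial D\setminus\{*\}$, with union $\gamma$. The group $\pi_1(D,*)$ is free on loops $x_1,\dots,x_n$, where $x_i$ crosses $\gamma$ once, in $\gamma_i$, and $x_1\cdots x_n=\partial D$. A loop crossing $\gamma$ at most $m$ times has word length at most $m$. By a \emph{radial arc} we mean a simple arc from $*$ to a puncture, up to isotopy. It determines a loop, which follows the arc, encircles the puncture and returns.

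Part (a) below follows from \cite[Theorem 1.1]{mir} for the sphere with $n+1$ punctures, since the number of crossings of a simple closed geodesic with $\gamma$ is bounded by a constant times its length. Part (b) is from \cite{ft}.

\begin{thm}\label{curves}
Let $n\geq3$.
\begin{itemize}
\item[(a)] The number of isotopy classes of simple closed curves in $D$ which enclose $n-1$ punctures and cross $\gamma$ at most $L$ times is $\gtrsim L^{2n-4}$.
\item[(b)] If $a_{ij}\geq2$ for all $i<j$, then the homomorphism $x_i\mapsto s_i$ induces a bijection from the radial arcs to the reflections $s_{[X]}$ with $X$ exceptional.
\end{itemize}
\end{thm}

\section{Main result}

In this section we prove the following estimates, and then give their consequences for acyclic cluster algebras.

\begin{thm}\label{main}
Let $Q$ be a connected quiver with $n$ vertices and infinite mutation class.
\begin{itemize}
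\item[(a)] We have $N_Q(R)\gtrsim(\log R)^{2n-4}$.
\item[(b)] If $Q$ is acyclic and has an extended Dynkin full subquiver, then $N_Q(R)\gtrsim R$.
\item[(c)] If $Q$ is acyclic and has no extended Dynkin full subquiver, then $N_Q(R)\lesssim(\log R)^{e}$, where $e$ depends only on $n$.
\item[(d)] Assume, in addition to the hypotheses of \textup{(c)}, that any two multiple edges without a common vertex are joined by an arrow. Then
$$(\log R)^{2n-4}\lesssim N_Q(R)\lesssim(\log R)^{2n-4}.$$
\end{itemize}
\end{thm}

A double arrow counts as an extended Dynkin subquiver. Part (d) applies to every acyclic quiver with $n\geq 3$ vertices and at least three arrows between any two of them. Hence (a) is optimal for every $n\geq3$.

\begin{proof}
We have $n\geq3$, and if $Q$ is acyclic then it is wild by \cite{br}.

\medskip
\noindent\emph{Proof of} (b).
Let $A$ be an extended Dynkin full subquiver. Let $V_A\subset\Z^n$ be its lattice, $c_A$ its Coxeter transformation and $\delta\in V_A$ its minimal positive radical vector. The map $c_A$ has infinite order and fixes $\delta$, and it has finite order $d$ on $V_A/\Z\delta$. Hence $c_A^{-kd}v=v+k\,\partial(v)\delta$ for a non-zero linear form $\partial$ on $V_A$.

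Consider the tilting object $\tau_A^{-kd}(KA)\amalg\coprod_{i\notin A}P_i[1]$ for $k\geq 0$. Its $c$-vectors are
$$\beta_j=-\alpha_j-k\,\partial(\alpha_j)\delta\quad\text{for } j\in A,$$
and, for $i\notin A$, the unique $\beta_i\in\alpha_i+V_A$ with $\langle V_A,\beta_i\rangle=0$. The latter do not depend on $k$. So all the numbers $(\beta_i,\beta_j)$ are affine functions of $k$.

Since $Q$ is connected and wild, some $i\notin A$ is a neighbour of $A$. Then $(\beta_i,\delta)=(\alpha_i,\delta)<0$, so one of these functions is not constant. By Theorem \ref{cvec}(b), for large $k$ the number of arrows is an affine function of $k$ with positive slope. This proves (b).

\medskip
\noindent\emph{Proof of} (a).
We first treat one model, and then compare every fork with it. Let $\widetilde Q$ have three arrows $i\to j$ for all $1\leq i<j\leq n$. Let $\nu(R)$ be the number of non-empty reduced sequences, starting with one of $2,\dots,n-1$, which take $\widetilde Q$ to a quiver with at most $R$ arrows.

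\begin{lem}\label{model}
We have $\nu(R)\gtrsim(\log R)^{2n-4}$.
\end{lem}

\begin{proof}
Let $H=K\widetilde Q$, and let $\zeta$ be a curve as in Theorem \ref{curves}(a). Start at the puncture $j$ outside $\zeta$ and follow $\gamma_j$ until it meets $\zeta$ or $\partial D$. In the first case, continue along the outer side of $\zeta$, and then along the last segment of some other $\gamma_i$ to $\partial D$. Finish along $\partial D$. This gives a radial arc which is disjoint from $\zeta$ and crosses $\gamma$ at most $L+O(1)$ times.

The curve $\zeta$ is recovered as the boundary of a neighbourhood of the union of this arc and $\partial D$. Conjugation by $c$ corresponds to twisting the arc around $\partial D$, which does not change $\zeta$. By Theorem \ref{curves} there are therefore $\gtrsim L^{2n-4}$ exceptional modules $X$ with $\ell(s_{[X]})=O(L)$, no two of whose reflections are conjugate under a power of $c$. These modules lie in different $\tau$-orbits of $\C_H$, and have dimension $\exp(O(L))$.

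By \cite{bong} there is an exact sequence $0\to H\to X'\to X^m\to0$, with $m=\dim\Ext^1(X,H)=\dim\tau X$, such that $X\amalg X'$ is a tilting module. Its summands have dimension $\exp(O(L))$. By Theorem \ref{cvec}(b), its quiver has $\exp(O(L))$ arrows.

Mutating $H$ repeatedly at the source, or repeatedly at the sink, gives tilting objects with quiver isomorphic to $\widetilde Q$. They form at most $n$ orbits under $\tau$, since $n$ such mutations amount to $\tau^{\pm1}$. Any other tilting object is reached from one of them by a reduced sequence starting at neither the sink nor the source. Hence the summands of the tilting objects with at most $R$ arrows lie in at most $n^2(\nu(R)+1)$ orbits under $\tau$. Taking $L$ to be a small multiple of $\log R$ proves the lemma.
\end{proof}

In a fork, order the vertices other than $r$ as $v_1,\dots,v_{n-1}$, so that $v_i\to v_j$ for $i<j$. There is a number $p$ with $1\leq p\leq n-2$, which we call the type, such that $r\to v_i$ exactly when $i\leq p$. The type determines the directions of all arrows. Mutation at $v_k$ gives a fork of type $k$ if $k\leq p$, and of type $k-1$ if $k>p$. By Theorem \ref{forks}, the mutation class of $Q$ thus contains forks of all types.

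For $2\leq k\leq n-1$ we can then choose a fork $F_k$ in this class which, after renumbering, has the same directions of arrows and the same point of return as $\mu_k\widetilde Q$. Write $m_{ij}$ for the number of arrows between $i$ and $j$ in $F_k$, and $\widetilde m_{ij}$ for the number in $\mu_k\widetilde Q$. Choose $a\geq1$ so that for all $k$ and all $i\neq j$ we have
\begin{equation}\label{compare}
m_{ij}\leq(\widetilde m_{ij}-1)^a.
\end{equation}

We claim that the agreement of directions and the inequalities \eqref{compare} persist when both forks are mutated at a vertex $l$ other than the point of return $r$. Apart from reversing the arrows at $l$, only the pairs $i,j$ with $i\to l\to j$ are affected. For these the new arrows go from $i$ to $j$ in both quivers, by Theorem \ref{forks}(a).

If the old arrows go from $i$ to $j$, the new multiplicity is $m_{ij}+m_{il}m_{lj}$, and similarly for $\widetilde m$. Then \eqref{compare} persists because $x^a+y^a\leq(x+y)^a$ for $x,y\geq 0$.

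If they go from $j$ to $i$, the new multiplicity is $m_{il}m_{lj}-m_{ij}$, and similarly for $\widetilde m$. The oriented triangle on $i,l,j$ must contain $r$, so $r$ is $i$ or $j$. Hence $\widetilde m_{ij}<\max(\widetilde m_{il},\widetilde m_{lj})$, and so $\widetilde m_{ij}+2\leq\widetilde m_{il}+\widetilde m_{lj}$. This gives
$$\widetilde m_{il}\widetilde m_{lj}-\widetilde m_{ij}-1\geq(\widetilde m_{il}-1)(\widetilde m_{lj}-1),$$
and again \eqref{compare} persists.

So each sequence $(k_1,k_2,\dots)$ counted by $\nu(R)$ gives a quiver with at most $R^a$ arrows, when $k_2,k_3,\dots$ are applied to $F_{k_1}$. Theorem \ref{forks}(b) now gives $(n-2)\,n!\,N_Q(R^a)\geq\nu(R)$, and (a) follows from Lemma \ref{model}.

\medskip
\noindent\emph{Proof of} (c) \emph{and} (d).
We begin by showing that a quiver with few arrows comes from small $c$-vectors.

\begin{lem}\label{small}
Let $Q$ be connected, acyclic and wild. There are constants $C$ and $a$, computable from $Q$, with the following property. For $R\geq2$, each quiver with at most $R$ arrows in the mutation class of $Q$ is the quiver of a tilting object $T$ with $|\beta|\leq CR^a$ for all $\beta\in\B(T)$.
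\end{lem}

\begin{proof}
We use Theorem \ref{spec}, noting that $f_\pm(cv)=\rho^{\pm1}f_\pm(v)$. We first show that all real roots satisfy
\begin{equation}\label{height}
|\beta|\lesssim|f_+(\beta)|+|f_-(\beta)|.
\end{equation}
Let $f=f_++\theta f_-$ with $\theta>0$. Then $f$ is positive on regular modules. For $P$ indecomposable projective we have
$$f([\tau^{-m}P])=\rho^{-m}f_+([P])+\theta\rho^mf_-([P]),$$
which is positive for large $m$. The preinjective case is dual. So we can choose a rational $\theta$ for which $f$ vanishes on no real root, and then $f$ is negative on only finitely many positive real roots.

If $f(\alpha_i)<0$, then replacing $f$ by $f\circ s_i$ lowers the number of these roots by one. Hence there is $w\in W$ with $f(w\alpha_i)>0$ for all $i$. The coordinates of $w^{-1}\beta$ all have the same sign, so $|\beta|\lesssim|w^{-1}\beta|\lesssim|f(\beta)|$. This proves \eqref{height}.

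Now let $\beta_1,\dots,\beta_n$ be the $c$-vectors of any tilting object with the given quiver. Then $|(\beta_i,\beta_j)|\leq R$ for all $i,j$. Since $c$ is a product of the $s_{\beta_i}$, its matrix in this basis has entries $O(R^n)$. The projection $\pi(v)=f_+(v)v^+$ is a fixed polynomial in $c$ of degree less than $n$. Hence $|(\pi\beta_i,\beta_j)|\lesssim R^{n^2}$.

The linear form $(v^+,-)$ is non-zero, because $c$ fixes the radical of the symmetric form. It is multiplied by $\rho^{-1}$ when composed with $c$, so it is a non-zero multiple of $f_-$. With $F_\pm=\max_i|f_\pm(\beta_i)|>0$, we conclude that $F_+F_-\lesssim R^{n^2}$. Applying $c^k$ to all the $\beta_i$ multiplies $F_\pm$ by $\rho^{\pm k}$. For a suitable $k$ both numbers become $O(R^{n^2})$. By \eqref{height}, the roots $\beta_i'=c^k\beta_i$ then satisfy $|\beta'_i|\lesssim R^{n^2}$.

It remains to restore the signs. The roots $c^m\beta_i'$ and $c^{m+1}\beta_i'$ have different signs only if $c^m\beta_i'=\pm[P]$ for an indecomposable projective $P$. Evaluating $f_+$ and $f_-$ shows that then $\rho^{|m|}\lesssim|\beta_i'|$. So there is $m_0=O(\log R)$ such that the signs of all $c^m\beta'_i$ are constant for $m\geq m_0$, and also for $m\leq-m_0$.

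Let $m$ be the integer in $[-m_0,m_0]$ nearest to $-k$. The roots $c^m\beta_i'$ have the same signs and the same Euler products as the $\beta_i$. By Theorem \ref{cvec}, they are the $c$-vectors of a tilting object with the given quiver. As $|m|=O(\log R)$, they are bounded by $CR^a$.

The forms $f_\pm$ have computable algebraic coefficients, and $\theta$ and $w$ can be found by search. All other constants are explicit in terms of these data.
\end{proof}

From now on $Q$ is acyclic and has no extended Dynkin full subquiver.

\begin{lem}\label{length}
For real roots $\beta$ we have $\ell(s_\beta)\lesssim1+\log|\beta|$.
\end{lem}

\begin{proof}
Consider the compact set of real vectors $v\geq0$ with $|v|=1$ and $(v,v)\geq0$. Suppose that one of them has $(v,\alpha_i)\leq0$ for all $i$. Since $(v,v)=\sum v_i(v,\alpha_i)$, we get $(v,\alpha_i)=0$ on the support of $v$. The components of the support are then extended Dynkin, which is excluded.

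Hence $\max_i(v,\alpha_i)\geq\varepsilon$ on this set, for some $\varepsilon>0$. So for each positive real root $\beta$ which is not simple, there is an $i$ such that $s_i\beta$ is positive and $|s_i\beta|\leq(1-\varepsilon)|\beta|$. We reach a simple root in $O(\log|\beta|)$ steps.
\end{proof}

Let $M(L)$ be the number of factorizations $(r_1,\dots,r_n)$ with all $\ell(r_i)\leq L$. By the last two lemmas, each quiver counted by $N_Q(R)$ gives a factorization with lengths $O(\log R)$. Its conjugates by $c^k$, for $0\leq k\leq\log R$, also have lengths $O(\log R)$. They are distinct, since their roots give different values of $F_+$. A factorization determines its roots up to sign, so by Theorem \ref{cvec}(b) it arises in this way from at most $2^n$ quivers. Hence there is a constant $C$ such that
\begin{equation}\label{reduce}
N_Q(R)\log R\lesssim M(C\log R).
\end{equation}

We estimate $M(L)$ by means of the disc $D$. Any $n$ radial arcs which end at different punctures and meet only in $*$ give loops $y_1,\dots,y_n$, which we order so that $y_1\cdots y_n=\partial D$. These loops generate $\pi_1(D,*)$. We call such a tuple a \emph{basis}, and the sum of the word lengths of the $y_j$ its \emph{norm}. The following count uses Dynnikov's coordinates \cite{dyn}.

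\begin{lem}\label{bases}
For $n\geq2$ there are $O(L^{2n-3})$ bases of norm at most $L$.
\end{lem}

\begin{proof}
Cut $D$ by $n-1$ vertical arcs into strips with one puncture each, with $*$ on the left side of the first strip. Draw the $y_j$ as disjoint simple arcs with their $2n$ end points on that side, in minimal position with respect to the vertical arcs. Let $q_i$ be the number of crossings with the $i$-th vertical arc, and put $q_0=2n$ and $q_n=0$. Then $q_i=O(L)$.

In the $i$-th strip each piece either passes through, or turns back around the puncture. Those which turn back all come from the same side. So the pieces are determined by $q_{i-1}$, $q_i$ and the number $t_i\leq\min(q_{i-1},q_i)$ of pieces passing through above the puncture. Since $t_1\leq2n$ and $t_n=0$, only $2n-3$ of these parameters are unbounded.
\end{proof}

A factorization $(r_i)$ defines a homomorphism $h\colon\pi_1(D,*)\to W$ by $h(x_i)=r_i$. For any basis $(y_j)$ the tuple $(h(y_j))$ is again a factorization, and these two tuples together determine $(r_i)$. We will look for a basis of norm $O(L)$ whose image is easier to count. This requires one observation and two constructions.

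Let $\Delta\subseteq D$ be a subdisc, and let $\eta$ be a path from $*$ to $\partial\Delta$. The observation is the following.
\begin{itemize}
\item[(P)] If $h(\eta\,\partial\Delta\,\eta^{-1})$ lies in a parabolic subgroup $U$, then $h(\eta y\eta^{-1})\in U$ for every loop $y$ in $\Delta$.
\end{itemize}
Indeed, up to conjugation, $\pi_1(\Delta)$ is generated by consecutive members of a basis whose product is $\partial\Delta$. Their images form part of a factorization, and hence give a shortest expression of their product. So Theorem \ref{cox}(a) applies.

The first construction starts from a connected graph $\Gamma$ embedded in $D$ and containing $\partial D$. Cut $\Gamma$ at finitely many points to obtain a tree. From the $j$-th puncture, follow $\gamma_j$ until it first meets $\Gamma$, and then follow the tree to $*$. These $n$ paths lie in an embedded tree, so they can be pushed apart. This gives a basis, which we call \emph{the basis defined by} $\Gamma$.

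The second construction starts from an isometric action of $W$ on a $\CAT(-1)$ space $Y$, a point $o\in Y$, and a factorization with all $\ell(r_i)\leq L$. Put $p_0=o$ and $p_i=r_ip_{i-1}$, so that $p_n=c^{-1}o$. The geodesic $[p_{i-1},p_i]$ has length $O(L)$ and is reversed by $r_i$. Take a polygon $\Pi$ with sides $e_1,\dots,e_n,e_0$, and a map $\Pi\to Y$ sending these sides to $[p_0,p_1],\dots,[p_{n-1},p_n],[p_n,p_0]$.

For $1\leq i\leq n$, glue a rectangular strip to $\Pi$ along the two halves of $e_i$, so that opposite points of the strip have images interchanged by $r_i$. The end of the strip at the midpoint of $e_i$ closes up to a circle, to which we attach a half-infinite cylinder. We identify the resulting surface with $D$. Here $*$ is the vertex over $p_0$, and $\gamma_i$ is the centre line of the $i$-th strip, continued along the cylinder.

The map on $\Pi$ extends to an $h$-equivariant map $\Phi$ from the universal cover of $D$ to $Y$, which is constant across the strips and on the cylinders. It sends the lift of $\partial D$ starting at $*$ to the geodesic $[o,co]$.

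\begin{lem}\label{poly}
We have $M(L)\lesssim L^{e}$, where $e$ depends only on $n$.
\end{lem}

\begin{proof}
We use induction on $n$, and allow $Q$ to be disconnected. If $Q$ has no multiple edge, then its components are Dynkin, and $W$ is finite. Otherwise $st$ has infinite order for some $s,t\in S$. A cyclic permutation of the factors of $c$ amounts to conjugation by a fixed element, and to a change of orientation of $Q$. So we can assume that $s=s_1$.

Put $W'=W_{S\setminus\{s\}}$ and $W''=W_{S\setminus\{t\}}$. Then $W$ is the amalgamated product of $W'$ and $W''$ over their intersection. Let $Y$ be its Bass--Serre tree, and let $o$ be the vertex with stabilizer $W'$. Then $co=so$. So $[o,co]$ consists of two edges, and its middle vertex has stabilizer $W''$.

Following Stallings, choose $\Phi$ transverse to the midpoints of the edges of $Y$. Their preimage descends to a compact one-dimensional manifold $\Lambda\subset D$. It meets $\gamma$ in $O(L)$ points, and meets $\partial D$ in exactly two points $z_1,z_2$, in this order from $*$. So one component $\lambda$ of $\Lambda$ is an arc from $z_1$ to $z_2$. It cuts $D$ into a disc $\Delta'$ containing $*$ and a disc $\Delta''$. We connect $\Delta''$ to $*$ by the initial segment of $\partial D$.

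The boundaries of these discs, pushed slightly inwards, avoid $\Lambda$. Hence their images under $h$ fix $o$ and the middle vertex, respectively. By (P), all loops in $\Delta'$ are mapped into $W'$, and all loops in $\Delta''$ into $W''$.

Let $(y_j)$ be the basis defined by $\Gamma=\partial D\cup\lambda$, cut at $z_2$. It has norm $O(L)$. Each $h(y_j)$ therefore has length $O(L^2)$, and it lies in $W'$ or in $W''$.

By Theorem \ref{exc}, the $h(y_j)$ coming from $\Delta'$ correspond to an exceptional sequence for the quiver obtained by deleting the vertex of $s$. They thus form an initial segment of a factorization for this smaller quiver. By Theorem \ref{cox}(b), the remaining reflections of that factorization can also be chosen with lengths $O(L^2)$. The same holds for $\Delta''$.

If $e'$ is the exponent for $n-1$ vertices, there are consequently $O(L^{4e'})$ possibilities for the tuple $(h(y_j))$. By Lemma \ref{bases} we can take $e=2n-3+4e'$.
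\end{proof}

Together with \eqref{reduce}, this proves (c). For (d) we use an area argument, modelled on the bounded diameter lemma of Thurston and Bonahon for pleated surfaces \cite{bon}.

\begin{lem}\label{sharp}
Under the hypotheses of \textup{(d)} we have $M(L)\lesssim L^{2n-3}$.
\end{lem}

\begin{proof}
Since $Q$ has no extended Dynkin full subquiver, no $W_J$ is irreducible affine of rank at least three, and $W_J$ is infinite only if $J$ contains a multiple edge. So Theorem \ref{cox}(d) applies. Attach a unit segment to the Davis complex at each point of a free orbit, and call the result $Y$. This is again a $\CAT(-1)$ space with a proper cocompact action. Hence there is $\varepsilon>0$ such that any element which moves some point by less than $\varepsilon$ has finite order.

Let $o$ be the tip of an attached segment. The points $p_0,\dots,p_n$ are distinct tips, so no three of them lie on a geodesic. Let $\Pi$ be glued from the $n-1$ comparison triangles in the hyperbolic plane for $(p_0,p_{i-1},p_i)$, where $2\leq i\leq n$. Its area is at most $(n-1)\pi$. By Reshetnyak's majorization theorem \cite{resh}, the map $\Pi\to Y$ can be chosen to be $1$-Lipschitz.

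Make the strips Euclidean of width $1/L$, and the cylinders Euclidean of circumference $1/L$. The resulting metric on $D$ has the following properties, with constants independent of $L$ and of the factorization.
\begin{itemize}
\item[-] The map $\Phi$ is $1$-Lipschitz.
\item[-] The length of $\partial D$ is $O(1)$. The area outside the cylinders is $O(1)$, since each strip has length $O(L)$.
\item[-] There is a $1$-Lipschitz map from $D$ to a wedge of $n$ circles of length $1/L$, which sends $x_i$ to the $i$-th circle and is constant on each $\gamma_i$. It collapses $\Pi$, and collapses the strips and cylinders lengthwise.
\end{itemize}

Let $\varphi$ be the distance from $\partial D$. The set $\{\varphi\leq t_0\}$ has area at most $O(1)+nt_0/L$. For a sufficiently large constant $t_0$ and all large $L$, this is less than $\varepsilon t_0/2$. We perturb $\varphi$ slightly so that almost all its level sets are one-dimensional manifolds. By the coarea inequality, some level set $\{\varphi=t\}$ with $0<t<t_0$ is a union of disjoint circles of total length less than $\varepsilon$.

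This level set separates $\partial D$ from all the punctures. Among the discs bounded by its circles and containing a puncture, let $\Delta_1,\dots,\Delta_m$ be the maximal ones. They are disjoint, they contain all the punctures, and $m\leq n$. Join each $\partial\Delta_k$ to $\partial D$ by a path of length $O(1)$. Let $\Gamma$ be the union of these paths, the circles $\partial\Delta_k$ and $\partial D$, omitting whatever lies in the interior of a $\Delta_k$. This is a connected graph of total length $O(1)$.

Let $(y_j)$ be the basis defined by $\Gamma$. The arc giving $y_j$ consists of a path $\eta$ of length $O(1)$, from $*$ to some $\partial\Delta_k$, followed by a segment of some $\gamma_i$ inside $\Delta_k$. The map to the wedge of circles shows that $y_j$ has word length $O(L)$.

The element $u=h(\eta\,\partial\Delta_k\,\eta^{-1})$ moves $o$ by $O(1)$, so it belongs to a fixed finite subset of $W$. It has finite order, because $\partial\Delta_k$ is shorter than $\varepsilon$. For each of these finitely many $u$, fix a finite parabolic subgroup containing it, using Theorem \ref{cox}(c). By (P) this subgroup contains $h(y_j)$.

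So there are only $O(1)$ possibilities for the tuple $(h(y_j))$, and the basis has norm $O(L)$. The claim follows from Lemma \ref{bases}.
\end{proof}

By \eqref{reduce} we get $N_Q(R)\lesssim(\log R)^{2n-4}$. Together with (a) this gives (d), and the proof of the theorem is complete.
\end{proof}

For acyclic cluster algebras we obtain the following companion to the finiteness criterion of \cite{br}.

\begin{thm}
Consider the cluster algebra defined by a connected acyclic quiver $Q$. The following are equivalent.
\begin{itemize}
\item[(a)] $N_Q(R)/R$ tends to zero.
\item[(b)] $N_Q(R)$ is bounded by a power of $\log R$ for large $R$.
\item[(c)] No proper full subquiver of $Q$ is extended Dynkin.
\end{itemize}
\end{thm}

\begin{proof}
If $Q$ is Dynkin, extended Dynkin or has at most two vertices, then all three statements hold. Otherwise the mutation class is infinite by \cite{br}, and we apply Theorem \ref{main}(b) and (c).
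\end{proof}

Finally, Lemma \ref{small} allows us to recognize acyclic cluster algebras. The trace estimate in the proof is a form of the bound by the Markov invariant, due to Fomin and Neville \cite{fn} and Neville \cite{nev}.

\begin{thm}
There is an algorithm which decides whether a given quiver is mutation equivalent to an acyclic quiver. There is also an algorithm which decides whether two quivers, at least one of which has this property, are mutation equivalent up to isomorphism.
\end{thm}

\begin{proof}
Mutation preserves connected components, so it suffices to consider a connected quiver $Q'$. Let it have $n$ vertices and at most $R$ arrows, where $R\geq2$.

For a given connected acyclic quiver $Q$ we can decide whether $Q'$ lies in its mutation class. If $Q$ is not wild, the class is finite and can be listed. If $Q$ is wild, we list the finitely many sets of $n$ real roots which satisfy the bound of Lemma \ref{small}. We keep those which satisfy Theorem \ref{cvec}(a), and compare their quivers, given by Theorem \ref{cvec}(b), with $Q'$.

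It remains to find a finite list of candidates for $Q$. Suppose that $Q'$ is the quiver of a tilting object $T$ in $\C_{KQ}$. In the basis $\B(T)$, the map $c$ is a product of $n$ matrices whose absolute row sums are at most $R+1$. Hence $\tr c\leq n(R+1)^n$. On the other hand, for the nilpotent matrix $N=(a_{ij})$ we have $E=1-N$, and so
$$\tr c=-\tr(E^{-1}E^t)=-n+\sum_{k\geq1}\tr(N^kN^t)\geq-n+\sum_{i<j}a_{ij}^2.$$
This leaves an explicit finite list of candidates, and proves the first statement.

For the second, we find an acyclic quiver in the class of one of the two quivers, and test the other against it as above.
\end{proof}

\end{document}
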